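\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\p}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{The Dirichlet problem for a Euclidean Einstein-Weyl geometry
and for the Bogomolny equations on its background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence, with arbitrary boundary data, for Bogdanov's
two-component dispersionless integrable system describing three-dimensional
Einstein-Weyl geometry of positive signature. On a smooth bounded domain
$\Omega\subset\mathbb C\times\mathbb R$ the Dirichlet problem is solvable for
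all smooth data if and only if the tube
$\Omega\times\I\mathbb R\subset\mathbb C^2$ is pseudoconvex. On the product of
a compact Riemann surface and an interval it is solvable for all smooth data
if and only if the genus is positive. On each of these backgrounds the
Dirichlet problem for the matrix extension, which represents the non-abelian
Bogomolny equations, has exactly one solution.
\end{abstract}

\textbf{Keywords:} Dispersionless integrable system, Einstein-Weyl geometry,
Bogomolny equations, Dirichlet problem, Levi equation

\section{Introduction}

This paper takes up the system that Bogdanov introduced in \cite{B10} and used
in \cite{B20} to describe three-dimensional Einstein-Weyl geometry of
Euclidean signature. It originates in a two-component generalisation of the
dispersionless Toda equation,
\begin{equation}
(\e^{-\phi})_{tt}=m_t\phi_{xy}-m_x\phi_{ty},\qquad
m_{tt}\e^{-\phi}=m_{ty}m_x-m_{xy}m_t.
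\label{complex}
\end{equation}
The substitution
\begin{equation}
x=z,\quad y=\bar z,\quad t=\tau+\I\mu,\quad m=\tau-\I\mu,\quad \phi=-2\varphi
\label{subst}
\end{equation}
turns it into an elliptic system for two real functions $\mu$, $\varphi$ of
$z=x^1+\I x^2$ and $\tau\in\mathbb R$,
\begin{equation}
P\mu=0,\qquad P\varphi+2w\varphi_\tau^2=0,
\label{system}
\end{equation}
where
\begin{gather*}
P=\p_z\p_{\bar z}-v\,\p_\tau\p_{\bar z}-\bar v\,\p_\tau\p_z+(|v|^2+w)\,\p_\tau^2,\\
v=-\frac{\I\mu_z}{1-\I\mu_\tau},\qquad w=\frac{\e^{2\varphi}}{1+\mu_\tau^2}.
\end{gather*}
The main conclusion of \cite{B20} is that the Bogomolny equations on an
Einstein-Weyl background $(g,\omega)$,
\begin{equation}
\mathrm D\Phi+\tfrac12\omega\Phi=*F,
\label{Bgm}
\end{equation}
locally take the form of commutativity conditions for a matrix extension of
the Lax pair of this system. Solutions of (\ref{complex}) depend on four
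functions of two variables, as general Einstein-Weyl structures do \cite{DFK},
and the system is regarded in \cite{B20} as a local form of the generic
geometry. These statements are local. The dressing scheme of \cite{B10},
\cite{B20} does not tell on which domain a solution exists, or which data
can be prescribed.

Our aim is to replace the local description by an existence theorem on a given
domain, with $\mu$ and $\varphi$ prescribed on its boundary. We impose no
smallness, symmetry or analyticity on the data. For a smooth bounded domain
$\Omega\subset\mathbb C\times\mathbb R$ we show that all smooth data are
attained if and only if the tube
$\{(z,t)\in\mathbb C^2:(z,\operatorname{Re}t)\in\Omega\}$ is pseudoconvex
(Proposition \ref{main}). Every smooth bounded convex domain qualifies. For
the product of a compact Riemann surface and an interval, all smooth data are
attained if and only if the genus is positive (Proposition \ref{cyl}). On
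each resulting background, any positive Hermitian matrix function on the
boundary determines a unique solution of the matrix extension, and so a
monopole (Proposition \ref{monopole}). The set of backgrounds with given data
is compact. We prove that it is a single point for data near the two scalar
reductions of (\ref{system}); uniqueness of the background for general data
is left open.

The difficulty is that (\ref{system}) is a strongly coupled system which is
not uniformly elliptic. Differentiating the first equation produces
derivatives of $\varphi$, and nothing is known about them until $\mu$ has a
bounded gradient. The way out is that $\varphi$ and $\arctan\mu_\tau$ are
annihilated by one and the same elliptic operator, and that this operator maps
$v$ to a Jacobian of these two functions. We first derive these identities
and the Einstein-Weyl structure. Then we obtain a priori estimates and solve
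the Dirichlet problem for the background. The last section deals with the
matrix extension.

Local solutions of the Einstein-Weyl equations are given by the twistor
construction \cite{Hitchin}, and the role of shear-free geodesic congruences
is explained in \cite{CP}. The closest global results known to us concern the
two reductions. For $\mu=0$, system (\ref{system}) is the $SU(\infty)$ Toda
equation, whose boundary value problems over compact surfaces were solved by
Li and Liu \cite{LL1}, \cite{LL2} and by Chang and Liu \cite{CL}. These works
also treat degenerate ends, which we do not consider. For constant $\varphi$,
the first equation is an elliptic regularisation of the Levi equation, of the
kind used by Slodkowski and Tomassini \cite{ST} over strictly pseudoconvex
domains. Our frame, and the idea of treating its coefficients and
$\arctan\mu_\tau$ as unknowns, come from the regularity theory of the Levi
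equation \cite{CLM}. The barriers follow the method of Jenkins and Serrin
\cite{JS}, \cite[Chapter 14]{GT}. The matrix part follows Donaldson
\cite{Don}; see \cite{Zhang} for Hermitian manifolds, and \cite{Norbury},
\cite{BH} for monopoles on products and on Sasakian manifolds. We are not
aware of an earlier existence theorem with arbitrary boundary data for the
coupled system.

\section{The symmetric system in a moving frame}

\subsection{Commutation relations and their consequences}

Let $\mu$, $\varphi$ be smooth real functions. Put $t=\tau+\I\mu$,
$\alpha=\arctan\mu_\tau$, and
\[
X=\p_z-v\p_\tau,\qquad S=\cos\alpha\,\p_\tau,\qquad
\vartheta=\frac{\d\tau+v\,\d z+\bar v\,\d\bar z}{\cos\alpha}.
\]
The frame $(X,\bar X,S)$ is dual to $(\d z,\d\bar z,\vartheta)$, and
\[
X\bar t=0,\qquad Xt=-2v,\qquad St=\e^{\I\alpha}.
\]
Commutators of these fields annihilate $z$ and $\bar z$, so they are multiples
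of $S$. Evaluating $[S,X]$ on $\bar t$ gives $[S,X]=\I(X\alpha)S$. We also have
$[X,\bar X]=2\I\chi S$ for some real function $\chi$.

The real operator $P'=\frac12(X\bar X+\bar XX)+\e^{2\varphi}S^2$ has the same
principal symbol as $P$, and both annihilate $1$, $z$, $\bar z$. Hence
$P=P'+bS$ with $b$ real. Applying this equality to $t$, we find
\[
\I P\mu=\e^{\I\alpha}\bigl(b+\I(\e^{2\varphi}S\alpha-\chi)\bigr).
\]
Suppose that $P\mu=0$. Then $b=0$, and the commutation relations are
\begin{equation}
[S,X]=\I(X\alpha)S,\qquad [X,\bar X]=2\I\e^{2\varphi}(S\alpha)S.
\label{comm}
\end{equation}
We introduce the real elliptic operator
\begin{equation}
Q=P+2w\varphi_\tau\p_\tau=\tfrac12(X\bar X+\bar XX)+S\circ\e^{2\varphi}S,
\label{Q}
\end{equation}
so that the second equation of (\ref{system}) is $Q\varphi=0$. For real $f$,
\begin{equation}
Q(f^2)=2fQf+2\Gamma(f),\qquad \Gamma(f)=|Xf|^2+\e^{2\varphi}(Sf)^2.
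\label{Gamma}
\end{equation}

By (\ref{comm}), the two sides of the Jacobi identity are
\begin{align*}
[S,[X,\bar X]]&=2\I\,S(\e^{2\varphi}S\alpha)\,S,\\
[[S,X],\bar X]+[X,[S,\bar X]]&=-\I\,(\bar XX\alpha+X\bar X\alpha)\,S.
\end{align*}
Their equality means that $Q\alpha=0$. Next, evaluating (\ref{comm}) on $t$
gives
\[
Sv=-X\e^{\I\alpha},\qquad \bar Xv=\e^{2\varphi}S\e^{\I\alpha}.
\]
Since $P=X\bar X-\I\e^{2\varphi}(S\alpha)S+\e^{2\varphi}S^2$, it follows that
\[
Pv=2\e^{2\varphi}(X\varphi)S\e^{\I\alpha}
+\e^{2\varphi}\bigl([X,S]+\I(S\alpha)X\bigr)\e^{\I\alpha}.
\]
The last term vanishes by (\ref{comm}). We have proved the following.

\begin{prop}\label{identities}
If $P\mu=0$, then, with no equation imposed on $\varphi$,
\begin{gather*}
Q\alpha=0,\qquad Pv=2\I\e^{2\varphi+\I\alpha}(X\varphi)(S\alpha),\\
Qv=2\I\e^{2\varphi+\I\alpha}\bigl((X\varphi)(S\alpha)-(S\varphi)(X\alpha)\bigr).
\end{gather*}
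In particular, $|Qv|\le\e^{\varphi}\bigl(\Gamma(\varphi)+\Gamma(\alpha)\bigr)$.
\end{prop}

\subsection{The Einstein-Weyl structure}

A pair $(g,\omega)$ defines a torsion-free connection $\mathcal D$ by
$\mathcal Dg=\omega\otimes g$. It is Einstein-Weyl if the symmetrised Ricci
tensor of $\mathcal D$ is proportional to $g$. The pair
$(fg,\omega+\d\ln f)$ defines the same connection. Ferapontov and Kruglikov
\cite{FK} (see also \cite[Section 2.2]{DFK}) showed that, for any real or
holomorphic solution of (\ref{complex}), the pair
\begin{align*}
\tilde g&=(m_x\d x+m_t\d t)^2+4\e^{-\phi}m_t\,\d x\,\d y,\\
\tilde\omega&=\Bigl(\frac{m_{tt}}{m_t^2}-2\frac{\phi_t}{m_t}\Bigr)
(m_x\d x+m_t\d t)+2\frac{m_{yt}}{m_t}\,\d y
\end{align*}
is Einstein-Weyl.

A $C^2$ solution of (\ref{system}) is smooth by Schauder theory, and real
analytic by Morrey's theorem on analytic elliptic systems \cite{Morrey}. Since
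$t_\tau\ne0$, the functions $x,y,t$ of (\ref{subst}) are local coordinates on
the complexification. In these coordinates
\[
\p_t=\e^{-\I\alpha}S,\qquad \p_y=\bar X,\qquad
\p_x-\frac{m_x}{m_t}\p_t=X,\qquad m_t=\e^{-2\I\alpha}.
\]
The operator $\p_x\p_y-(m_x/m_t)\p_t\p_y+(\e^{-\phi}/m_t)\p_t^2$ has the symbol
of $P$, and both annihilate $1,x,y,t$. They therefore coincide. Equations
(\ref{complex}) now read $Pm=0$ and $P\phi=\e^{-\phi}\phi_t^2/m_t$, and they
hold by (\ref{system}). Further, $m_x\d x+m_t\d t=\e^{-\I\alpha}\vartheta$, so
that
\begin{align*}
\tilde g&=m_t\,(\vartheta^2+4\e^{2\varphi}\d z\,\d\bar z),\\
\tilde\omega&=(4S\varphi-2\I S\alpha)\,\vartheta-4\I(\bar X\alpha)\,\d\bar z.
\end{align*}
Removing the conformal factor $m_t$ gives a real structure.

\begin{prop}\label{EW}
Every solution of (\ref{system}) defines a positive definite Einstein-Weyl
structure
\begin{equation}
g=\vartheta^2+4\e^{2\varphi}\d z\,\d\bar z,\qquad
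\omega=4(S\varphi)\vartheta+2\I(X\alpha)\d z-2\I(\bar X\alpha)\d\bar z.
\label{gomega}
\end{equation}
\end{prop}

\begin{remark}
The commutativity condition for the symmetric Lax pair of \cite{B20}, in its
unexpanded form, is $Q\varphi=0$ with $Q$ given by the last expression in
(\ref{Q}). Its expansion in the arXiv text of \cite{B20} contains an
additional term proportional to $\varphi_\tau$, and the horizontal part of the
1-form printed there does not agree with (\ref{gomega}). The calculation above
shows that (\ref{system}) and (\ref{gomega}) are the formulae produced by
(\ref{subst}).
\end{remark}

\section{The Dirichlet problem for the background}

\subsection{Two classes of domains}

Under a holomorphic change of $z$ we treat $\mu$ as a scalar and keep
$\e^{2\varphi}|\d z|^2$ fixed. Then $P$ and $Q$ are multiplied by a positive
function, and $\varphi$ changes by a harmonic function of $z$. Thus
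(\ref{system}) and (\ref{gomega}) make sense over any Riemann surface. We
consider two cases:
\begin{itemize}
\item[(D)] $\Omega\subset\mathbb C\times\mathbb R$ is a bounded domain with
$C^\infty$ boundary;
\item[(C)] $\Omega=\Sigma\times(0,\ell)$, where $\Sigma$ is a compact connected
Riemann surface.
\end{itemize}
In case (D) put $\sigma=0$, $\kappa=0$. In case (C) fix a metric
$\e^{2\sigma}|\d z|^2$ of constant curvature, so that
$\sigma_{z\bar z}=\kappa\e^{2\sigma}$, with $\kappa\ge0$ for positive genus. In
both cases $\psi=\varphi-\sigma$ is a function on $\Omega$. The Dirichlet
problem is the case $s=1$ of the family
\begin{equation}
P\mu=0,\qquad Q\psi=-s\kappa\e^{2\sigma},\qquad
(\mu,\psi)|_{\p\Omega}=s(\mu_0,\psi_0),\qquad 0\le s\le1,
\label{family}
\end{equation}
where $\mu_0,\psi_0\in C^\infty(\p\Omega)$.

We write $Df$, $D^2f$ for the gradient and the Hessian in the coordinates
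$(x^1,x^2,\tau)$, extended complex linearly. For a real function $h$ put
\[
Z_h=h_\tau\p_z-h_z\p_\tau,\qquad \cL(h)=D^2h(Z_h,\bar Z_h).
\]
In case (D), let $d$ be the distance to $\p\Omega$, which is smooth in a collar
of the boundary. Up to a positive factor, $-\cL(d)$ is the Levi form of the
boundary of the tube $\Omega\times\I\mathbb R$. So the tube is pseudoconvex
exactly when
\begin{equation}
\cL(d)\le0\quad\text{on }\p\Omega.
\label{psc}
\end{equation}
As $Z_d$ is tangent to $\p\Omega$, convex domains satisfy (\ref{psc}).

In Sections \ref{gradient}--\ref{existence} we assume (\ref{psc}) in case (D)
and positive genus in case (C), and $(\mu,\psi)$ is a solution of
(\ref{family}) in $C^\infty(\bar\Omega)$. Positive constants depend only on
$\Omega$ and on a bound for the $C^3$ norms of $\mu_0$, $\psi_0$. They do not
depend on $s$.

\subsection{A bound for the gradient}\label{gradient}

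The maximum principle gives $|\mu|\le\max|\mu_0|$ and $\psi\ge-\max|\psi_0|$.
In case (D) it also gives $\psi\le\max|\psi_0|$.

\subsubsection*{Barriers}
Regard $\varphi$ as given, and define
\[
\cN[u]=D^2u(Y_u,\bar Y_u)+\e^{2\varphi}u_{\tau\tau},\qquad Y_u=\p_z-\I Z_u.
\]
Then $\cN[\mu]=(1+\mu_\tau^2)P\mu=0$. At an interior local maximum of $\mu-u$
we have $D\mu=Du$ and $D^2\mu\le D^2u$, so $\cN[u]\ge0$ there. At an interior
local minimum, $\cN[u]\le0$.

In case (D) take $u=f+b(h)$, where $|Dh|=1$ and $|b'|\ge1$. Then
$Y_u=Y_f-\I b'Z_h$ and $Z_hh=0$, whence
\begin{equation}
\cN[u]=b'^3\cL(h)+b''G+O(b'^2),\qquad G=|Y_fh|^2+\e^{2\varphi}h_\tau^2.
\label{expansion}
\end{equation}
Since $|h_z|\le|Y_fh|+|f_z||h_\tau|$, we have $c\le G\le C$. The constants here
and in the remainder term depend only on $\max|\varphi|$ and on bounds for the
first two derivatives of $f$ and $h$.

Let $f$ be a smooth extension of $s\mu_0$ with controlled $C^3$ norm, and put
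\[
b(d)=\nu^{-1}\ln(1+Kd),\qquad \nu\ge1.
\]
Then $b''=-\nu b'^2$ and $d\,b'\le1$. By (\ref{psc}), $\cL(d)\le Cd$ in the
collar. So, wherever $b'\ge1$,
\begin{equation}
\pm\cN[f\pm b(d)]\le(C-c\nu)b'^2<0
\label{barrier}
\end{equation}
once $\nu$ is large. In case (C), near $\tau=0$ take $d=\tau$ and
$f=s\mu_0(z,0)$, and proceed likewise near $\tau=\ell$. Then
\[
\cN[f\pm b(d)]=(1+b'^2)f_{z\bar z}\pm b''(|f_z|^2+\e^{2\varphi}),
\]
and the strict inequality in (\ref{barrier}) follows from the lower bound for
$\psi$ alone.

Fix $\delta\le1/(2\nu)$ smaller than the width of the collar. Choose $K$ so
that $K\delta\ge1$ and $b(\delta)\ge\max|f|+\max|\mu_0|$. Then $b'\ge1$ on
$[0,\delta]$, and $|\mu-f|\le b(d)$ for $d=0$ and for $d=\delta$. By
(\ref{barrier}) the last inequality holds for $0\le d\le\delta$. Therefore
$|D\mu|\le C$ on $\p\Omega$.

\subsubsection*{The vertical derivative and the upper bound for $\psi$}
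Since $Q\alpha=0$, the maximum of $|\alpha|$ is attained on $\p\Omega$. Hence
\[
|\mu_\tau|\le C_1\quad\text{in }\bar\Omega.
\]
The next two computations take place at a single point. We choose the
coordinate $z$ so that $\sigma=\sigma_z=0$ at that point.

In case (C), suppose that $\e^{2\psi}+K_1\tau^2$ has an interior maximum, where
$K_1>\kappa(1+C_1^2)$. At that point $(\e^{2\psi})_{\tau\tau}\le-2K_1$ and
$2\e^{2\psi}D^2\psi\le D^2\e^{2\psi}\le0$. Consequently
\[
-\kappa\le Q\psi=D^2\psi(X,\bar X)+\frac{(\e^{2\psi})_{\tau\tau}}{2(1+\mu_\tau^2)}
\le-\frac{K_1}{1+C_1^2},
\]
which is impossible. Thus $|\psi|\le C$ in both cases.

\subsubsection*{The horizontal derivatives}
The function $V=\e^{-\sigma}|v|$ does not depend on the coordinate $z$, and it
is bounded on $\p\Omega$. Consider
\[
W=V+\tau^2+K_2(\psi^2+\alpha^2),\qquad 2K_2=1+\max\e^{\psi},
\]
at an interior maximum point where $V>0$. For a suitable constant $\zeta$ with
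$|\zeta|=1$, we have $|v|\ge\operatorname{Re}(\zeta v)$ with equality at this
point. So $Q|v|\ge-|Qv|$ there, and Proposition \ref{identities} gives
\[
QV\ge-\e^{\psi}\bigl(\Gamma(\psi)+\Gamma(\alpha)\bigr)-\kappa V.
\]
We also have $\Gamma(\tau)\ge V^2$ and
$|Q\tau|=2w|\psi_\tau|\le2\e^\psi\Gamma(\psi)^{1/2}$. By (\ref{Gamma}),
\begin{align*}
Q(\tau^2)&\ge2V^2-\Gamma(\psi)-C,\\
Q(\psi^2+\alpha^2)&\ge2\Gamma(\psi)+2\Gamma(\alpha)-C.
\end{align*}
Adding these inequalities, we get $0\ge QW\ge2V^2-\kappa V-C$. So $V$ is
bounded at the maximum point of $W$, and hence everywhere. Finally
$|\mu_z|=|v|(1+\mu_\tau^2)^{1/2}$, and we obtain
\begin{equation}
|\mu|+|D\mu|+|\psi|\le C\quad\text{in }\bar\Omega.
\label{C1}
\end{equation}
In particular $P=a^{ij}\p_i\p_j$ is uniformly elliptic in each of a fixed
finite set of charts, with $a^{ij}\xi_i\xi_j\ge\lambda|\xi|^2$.

\subsection{H\"older estimates}

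Krylov's boundary estimate \cite[Theorem 9.31]{GT} bounds a H\"older norm of
the normal derivative on a flat piece of boundary. It applies to a Lipschitz
function that vanishes there and solves a uniformly elliptic equation with
bounded right-hand side, and it needs no continuity of the coefficients. We
apply it to $\mu-f$ after flattening the boundary; the first order terms so
created are bounded by (\ref{C1}). It follows that the restrictions of
$\alpha$ and $v$ to $\p\Omega$ are bounded in $C^\beta$ for some $\beta>0$.

To pass to the interior we use a triangular version of the Krylov-Safonov
estimate. Suppose that on a coordinate patch of $\bar\Omega$ a real function
$u$ and a vector-valued function $h$, both smooth, satisfy
\begin{equation}
|Ph|\le K|Dh|^2,\qquad |Pu|\le K(|Du|^2+|Dh|^2).
\label{triang}
\end{equation}
Suppose also that $|u|$, the $C^\beta$ norm of $h$, and the $C^\beta$ norm of
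$u|_{\p\Omega}$ are at most $K$. We claim that $u$ is bounded in $C^\gamma$ on
any smaller patch, for some $\gamma>0$. The bound and $\gamma$ depend only on
$K$, $\beta$, the ellipticity constants and the patches.

Let $B_{2r}$ be a small ball with centre $p$, either contained in $\Omega$ or
with $p\in\p\Omega$. Put $q=|h-h(p)|^2$. For small $r$, on $\Omega\cap B_{2r}$,
\[
q\le Cr^{2\beta},\qquad
Pq\ge(2\lambda-2K|h-h(p)|)\,|Dh|^2\ge\lambda|Dh|^2.
\]
With $k=K/\lambda$ we have $P\e^{\pm ku}\ge-C|Dh|^2$. Hence
$P(\e^{\pm ku}+Lq)\ge0$ for a large constant $L$.

Let $u_-$, $u_+$ be the infimum and the supremum of $u$ on
$\Omega\cap B_{2r}$. Changing the sign of $u$ if necessary, we may assume that
$u\le\frac12(u_-+u_+)$ on half of $B_r$ in the interior case, and at $p$ in the
boundary case. The function
\[
U=\e^{ku_+}-\e^{ku}+L(\sup q-q)
\]
satisfies $U\ge0$ and $PU\le0$. Moreover $U\ge c(u_+-u_-)-Cr^\beta$ on half of
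$B_r$ in the first case, and on $\p\Omega\cap B_{2r}$ in the second. By the
interior and boundary weak Harnack inequalities
\cite[Theorems 9.22, 9.27]{GT}, the same lower bound holds on all of
$\Omega\cap B_r$, with a smaller $c$. Since $U\le C(u_+-u)+Cr^{2\beta}$, we
obtain
\[
\osc_{\Omega\cap B_r}u\le(1-c)\osc_{\Omega\cap B_{2r}}u+Cr^\beta.
\]
Iteration gives power decay of the oscillation at boundary points, and at
interior points on scales below the distance to the boundary. Together these
prove the claim.

We apply the claim three times, on shrinking patches. Let
$\mathbf x=(x^1,x^2,\tau)$, so that $P\mathbf x=0$ and $|D\mathbf x|^2=3$. Take
successively
\begin{gather*}
h=\mathbf x,\quad u=\psi;\qquad\qquad h=(\mathbf x,\psi),\quad u=\alpha;\\
h=(\mathbf x,\psi,\alpha),\quad u=\operatorname{Re}v,\ \operatorname{Im}v.
\end{gather*}
Inequalities (\ref{triang}) follow from (\ref{C1}) and the equations
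\begin{gather*}
P\psi=-2w\psi_\tau^2-s\kappa\e^{2\sigma},\qquad P\alpha=-2w\psi_\tau\alpha_\tau,\\
Pv=2\I\e^{2\varphi+\I\alpha}(X\psi+\sigma_z)S\alpha.
\end{gather*}
Thus $\psi$, $D\mu$ and the coefficients of $P$ are bounded in
$C^\gamma(\bar\Omega)$ for some $\gamma\in(0,1)$.

The Schauder estimate \cite[Theorem 6.6]{GT} now bounds $\mu$ in
$C^{2,\gamma}$, and it gives
\[
\|\psi\|_{C^{2,\gamma}}\le C\bigl(1+\|\psi\|_{C^1}\|\psi\|_{C^{1,\gamma}}\bigr).
\]
As $\psi$ is bounded in $C^\gamma$, interpolation between $C^\gamma$ and
$C^{2,\gamma}$ yields
\[
\|\psi\|_{C^1}\le C\|\psi\|_{C^{2,\gamma}}^{(1-\gamma)/2},\qquad
\|\psi\|_{C^{1,\gamma}}\le C\|\psi\|_{C^{2,\gamma}}^{1/2}.
\]
The sum of the exponents is less than one, so $\psi$ is bounded in
$C^{2,\gamma}$ too.

\begin{prop}\label{apriori}
Assume (\ref{psc}) in case (D) and positive genus in case (C). There are
$\gamma\in(0,1)$ and $C$, depending only on $\Omega$ and a bound for the $C^3$
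norms of the data, such that every solution of (\ref{family}) in
$C^\infty(\bar\Omega)$ satisfies
$\|\mu\|_{C^{2,\gamma}}+\|\psi\|_{C^{2,\gamma}}\le C$.
\end{prop}

\subsection{Existence}\label{existence}

Given $(\tilde\mu,\tilde\psi)\in C^{1,1/2}(\bar\Omega)^2$, form the operators
$\tilde P$, $\tilde Q$ from $\tilde\mu$ and $\tilde\psi+\sigma$. Let
$T(\tilde\mu,\tilde\psi)=(\mu,\psi)$ be the solution of the linear problems
\[
\tilde P\mu=0,\qquad\tilde Q\psi=-\kappa\e^{2\sigma},\qquad
(\mu,\psi)|_{\p\Omega}=(\mu_0,\psi_0).
\]
Both operators are elliptic, have $C^{1/2}$ coefficients and have no term of
order zero. So the solution exists, is unique and lies in $C^{2,1/2}$, and $T$
is a continuous compact map of $C^{1,1/2}(\bar\Omega)^2$ to itself.

A fixed point of $sT$ solves (\ref{family}). The coefficients of
(\ref{family}) involve at most first derivatives of the unknowns, so repeated
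use of Schauder regularity shows that the fixed point lies in
$C^\infty(\bar\Omega)$. By Proposition \ref{apriori}, all such fixed points
with $0\le s\le1$ lie in a bounded set. This is the hypothesis of the
Leray-Schauder theorem \cite[Theorem 11.3]{GT}, and therefore $T$ has a fixed
point. The higher Schauder estimates also show that the set of solutions with
given data is compact in $C^\infty(\bar\Omega)$.

\subsection{Necessity of the conditions}

Suppose that in case (D) we have $\cL(d)>0$ at some $p\in\p\Omega$. Fix any
$\psi_0$. Let $r$ be the distance to $p$, and let $R$ be the diameter of
$\Omega$. Choose a small $a>0$ such that $d$ is smooth and $\cL(d)\ge c>0$ on
$\bar\Omega\cap\{r\le a\}$. On $\{a\le r\le R\}$ we have
\[
\cL(r)=\frac{\frac12r_\tau^2+|r_z|^2}{r}\ge\frac1{4R}.
\]
Let $(\mu,\varphi)$ be a solution in $C^2(\Omega)\cap C(\bar\Omega)$. The
maximum principle gives $|\varphi|\le\max|\psi_0|$, so (\ref{expansion})
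applies.

Take $f=0$ and $b(h)=-\Lambda\sqrt h$. Here $h=r-a$ on $\{r>a\}$, or
$h=d-\varepsilon$ on $\{r<a,\ d>\varepsilon\}$. With
$k=-b'\ge\Lambda/(2\sqrt R)$ we have $b''=2k^3/\Lambda^2$, and
\[
\cN[-\Lambda\sqrt h]\le-ck^3+C\Lambda^{-2}k^3+Ck^2<0
\]
for large $\Lambda$. The choice of $\Lambda$ depends on $\Omega$, $a$,
$\psi_0$, but not on $\mu_0$ or $\varepsilon$. Thus $\mu+\Lambda\sqrt h$ has no
local maximum inside the region considered. Nor can its maximum be at a point
of $\Omega$ where $h=0$ and from which $Dh$ points into the region, because
$\sqrt h$ has infinite slope there.

Assume that $\mu_0=0$ for $r\ge a$. With $h=r-a$, the maximum over the closure
of $\Omega\cap\{r>a\}$ is attained on $\p\Omega$. So $\mu\le\Lambda\sqrt R$ on
$\Omega\cap\{r\ge a\}$. With $h=d-\varepsilon$, the maximum over the closure of
$\Omega\cap\{r<a,\ d>\varepsilon\}$ is attained at $r=a$. So
$\mu\le2\Lambda\sqrt R$ on this set. Letting $\varepsilon\to0$, we get
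$\mu_0(p)\le2\Lambda\sqrt R$. A smooth $\mu_0$ supported in $\{r<a\}$ with a
larger value at $p$ therefore admits no solution.

Together with Section \ref{existence} and Proposition \ref{EW}, this proves our
main result.

\begin{prop}\label{main}
Let $\Omega\subset\mathbb C\times\mathbb R$ be a bounded domain with smooth
boundary.

(a) If the tube $\Omega\times\I\mathbb R$ is pseudoconvex, then for all
$\mu_0,\varphi_0\in C^\infty(\p\Omega)$ system (\ref{system}) has a solution in
$C^\infty(\bar\Omega)$ with boundary values $(\mu_0,\varphi_0)$. The set of
such solutions is compact in $C^\infty(\bar\Omega)$. Each of them defines a
positive definite Einstein-Weyl structure (\ref{gomega}) on $\bar\Omega$.

(b) If the tube is not pseudoconvex, then for every
$\varphi_0\in C^\infty(\p\Omega)$ there is $\mu_0\in C^\infty(\p\Omega)$ for
which there is no solution, even in $C^2(\Omega)\cap C(\bar\Omega)$.
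\end{prop}

In case (C) with $\Sigma=S^2$ we use the integral obstruction known for the
Toda equation (cf.\ \cite{CL}). Take $\mu_0=0$. Then $\mu=0$ and
$2\varphi_{z\bar z}+(\e^{2\varphi})_{\tau\tau}=0$. By the Gauss-Bonnet formula,
the area $\mathcal A(\tau)$ of the metric $\e^{2\varphi}|\d z|^2$ satisfies
$\mathcal A''=2\pi$. Hence
\[
\mathcal A(0)+\mathcal A(\ell)=2\mathcal A(\ell/2)+\tfrac12\pi\ell^2>\tfrac12\pi\ell^2,
\]
and this fails for sufficiently negative $\psi_0$.

\begin{prop}\label{cyl}
On $\Sigma\times[0,\ell]$ the Dirichlet problem for (\ref{system}) has a smooth
solution for all smooth data if and only if $\Sigma$ has positive genus. In
that case the set of smooth solutions with given data is compact, and each
defines a positive definite Einstein-Weyl structure on $\Sigma\times[0,\ell]$.
\end{prop}

\begin{remark}
These solutions involve both components in an essential way. If
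$\mu_{\tau\tau}\equiv0$ on $\Sigma\times[0,\ell]$, then $Q\alpha=0$ makes
$\alpha$ constant, and $P\mu=0$ then makes $\mu-\tau\tan\alpha$ constant. So,
unless $\mu_0$ is constant on each end, $[X,\bar X]\not\equiv0$ by
(\ref{comm}), and the curves $z=\mathrm{const}$ have nonzero twist. Similarly,
$\varphi_\tau\equiv0$ is possible only for a torus and constant $\psi_0$.
\end{remark}

\subsubsection*{Reductions and uniqueness}

Keep the assumptions of Proposition \ref{apriori}, and consider solutions in
$C^\infty(\bar\Omega)$.

If $\mu_0$ is constant, so is $\mu$, and $\varphi$ solves the Toda equation.
The difference $\eta$ of two solutions vanishes on $\p\Omega$ and satisfies
$\eta_{z\bar z}+(a\eta)_{\tau\tau}=0$ with a smooth $a>0$. The Dirichlet problem
for the adjoint operator $\p_z\p_{\bar z}+a\p_\tau^2$ is solvable with any
smooth right-hand side, so $\eta=0$ by Green's formula.

If $\kappa=0$ and $\psi_0$ is constant, so is $\psi$. The coefficients of the
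equation for $\mu$ then involve the unknown only through $D\mu$. The
difference of two solutions satisfies a linear elliptic equation with no term
of order zero, and it vanishes. (For $4\e^{2\varphi}=1$ and $\mu$ independent
of $x^2$, this is the minimal surface equation. Condition (\ref{psc}) thus
plays the part of the classical convexity condition.)

In both reductions the linearised Dirichlet problem is triangular. In the
first, $D^2\mu=0$, so the variation of $\mu$ is annihilated by $P$. In the
second, $D\psi=0$, so the variation of $\psi$ is annihilated by $P$. The
remaining variation then vanishes by the argument just given for differences.
The linearisation is injective and has index zero, so it is invertible in
H\"older spaces.

Now let a sequence of data converge in $C^3$ to data of either type. By
Proposition \ref{apriori} and the uniqueness of the limit, any corresponding
solutions converge in $C^{2,\gamma/2}$ to the solution of the reduction. By the
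inverse function theorem they are eventually unique.

\begin{prop}
Under the assumptions of Proposition \ref{apriori}, the smooth solution is
unique for all data in a $C^3$ neighbourhood of the set on which $\mu_0$ is
constant. If $\kappa=0$, the same holds near the set on which $\psi_0$ is
constant.
\end{prop}

\section{The matrix extension and the Bogomolny equations}

\subsection{An equation for a Hermitian matrix}

Fix a background (\ref{gomega}), oriented by $\d x^1\wedge\d x^2\wedge\d\tau$.
Let $\nabla=\d+A$ have curvature $F$, and put
$\Pi=\d\Phi+[A,\Phi]+\frac12\omega\Phi$. We have $X=\e^\varphi(E_1-\I E_2)$,
where $(E_1,E_2,S)$ is a positive orthonormal frame. So (\ref{Bgm}) reads
\[
F(S,\bar X)=-\I\Pi(\bar X),\qquad F(S,X)=\I\Pi(X),\qquad
F(X,\bar X)=2\I\e^{2\varphi}\Pi(S).
\]
By (\ref{comm}) and (\ref{gomega}), the first two equations are equivalent to
\begin{equation}
\begin{aligned}
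{}[\nabla_S-\I\Phi,\nabla_{\bar X}]&=-\I(\bar X\alpha)(\nabla_S-\I\Phi),\\
[\nabla_S+\I\Phi,\nabla_X]&=\I(X\alpha)(\nabla_S+\I\Phi).
\end{aligned}
\label{gauge}
\end{equation}
These are two of the commutativity conditions of \cite{B20}, written in our
frame. We solve them in the manner of Yang \cite{Yang}. For a positive definite
Hermitian $n\times n$ matrix function $H$, put
\begin{equation}
A=H^{-1}(XH)\,\d z+\tfrac12H^{-1}(SH)\,\vartheta,\qquad
\Phi=\tfrac1{2\I}H^{-1}SH.
\label{ansatz}
\end{equation}
Then $\nabla_{\bar X}=\bar X$ and $\nabla_S-\I\Phi=S$, while
$\nabla_X=H^{-1}\circ X\circ H$ and $\nabla_S+\I\Phi=H^{-1}\circ S\circ H$.
Hence (\ref{gauge}) follows from (\ref{comm}). The connection preserves $H$,
and $\Phi$ is skew with respect to $H$. The gauge transformation $H^{1/2}$
therefore makes both of them $\mathfrak u(n)$-valued.

The third equation becomes
\[
\bar X(H^{-1}XH)+S(\e^{2\varphi}H^{-1}SH)+\I\e^{2\varphi}(S\alpha)H^{-1}SH=0.
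\]
Since $Q=\bar XX+\I\e^{2\varphi}(S\alpha)S+S\circ\e^{2\varphi}S$, its left-hand
side is $H^{-1}\cE(H)$, where
\begin{equation}
\cE(H)=QH-(\bar XH)H^{-1}(XH)-\e^{2\varphi}(SH)H^{-1}(SH).
\label{Yang}
\end{equation}

Conversely, take a $U(n)$ solution of (\ref{Bgm}) on a convex open set
$\mathcal U$ in a chart. The sections annihilated by $\nabla_S-\I\Phi$ form a
smooth bundle over the projection of $\mathcal U$ to the $z$ plane. By
(\ref{gauge}), $\nabla_{\bar X}$ preserves such sections, and so it defines a
holomorphic structure on this bundle. A holomorphic bundle over an open Riemann
surface is trivial \cite[Theorem 30.4]{Forster}. In a holomorphic frame we have
$A(\bar X)=0$ and $A(S)=\I\Phi$. If $H$ is the Gram matrix of this frame, the
unitarity conditions $\d H=HA+A^\dagger H$ and $H\Phi+\Phi^\dagger H=0$ give
(\ref{ansatz}).

\begin{prop}
Every positive definite solution of $\cE(H)=0$ defines by (\ref{ansatz}) a
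$U(n)$ solution of the Bogomolny equations on the background (\ref{gomega}). On
a convex open set, every $U(n)$ solution is gauge equivalent to one of this
form.
\end{prop}

\subsection{The Dirichlet problem}

Let the background be smooth on $\bar\Omega$, and let $H_0$ be a smooth
positive definite Hermitian matrix function on $\p\Omega$. In this section
constants may depend on the background and on $H_0$.

\subsubsection*{Uniqueness}
For $J=H_1^{-1}$ the Leibniz rule gives
\begin{equation}
QJ=-J\cE(H_1)J+(XJ)J^{-1}(\bar XJ)+\e^{2\varphi}(SJ)J^{-1}(SJ).
\label{inverse}
\end{equation}
Put $M_Y=H_2^{-1/2}\,Y(H_2J)\,J^{-1/2}$ for $Y=X,S$, and
$\Delta=H_2^{-1}\cE(H_2)-H_1^{-1}\cE(H_1)$. Expanding with (\ref{Yang}) and
(\ref{inverse}), we obtain
\[
Q\tr(JH_2)=\tr(\Delta JH_2)+\tr M_XM_X^\dagger+\e^{2\varphi}\tr M_SM_S^\dagger.
\]
Donaldson's distance $\rho=\tr(H_1^{-1}H_2+H_2^{-1}H_1)-2n$ is nonnegative, and
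it vanishes only where $H_1=H_2$. Adding the last identity to the one with
$H_1$ and $H_2$ interchanged gives
\begin{equation}
Q\rho\ge\tr\bigl(\Delta\,(H_1^{-1}H_2-H_2^{-1}H_1)\bigr).
\label{distance}
\end{equation}
For two solutions $\Delta=0$. If their boundary values agree, they coincide by
the maximum principle.

Let $H$ be a solution, and let a Hermitian $\eta$ solve the linearised equation
with zero boundary values. Apply (\ref{distance}) to $H_1=H$,
$H_2=H+\varepsilon\eta$. The right-hand side is $O(\varepsilon^3)$, while
$\rho=\varepsilon^2\tr\bigl((H^{-1}\eta)^2\bigr)+O(\varepsilon^3)$ in $C^2$.
Thus $Q\tr\bigl((H^{-1}\eta)^2\bigr)\ge0$, and $\eta=0$. The linearised
Dirichlet problem has index zero, so it is invertible in H\"older spaces.

\subsubsection*{Existence}
Consider the boundary values $H_0^s=(1-s)\mathrm{Id}+sH_0$, $0\le s\le1$. The
set of $s$ for which a smooth solution exists contains $0$, and it is open by
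the preceding paragraph. To show that it is closed we need estimates uniform
in $s$.

By (\ref{Yang}) and (\ref{inverse}), a solution satisfies $QH\ge0$ and
$Q(H^{-1})\ge0$ in the sense of Hermitian matrices. Let $U_\pm$ solve the linear
problems $QU_\pm=0$, $U_\pm|_{\p\Omega}=(H_0^s)^{\pm1}$. The maximum principle
gives $U_-^{-1}\le H\le U_+$. Hence $H$ and $H^{-1}$ are uniformly bounded, and
\begin{equation}
|H(x)-H_0^s(p)|\le C\operatorname{dist}(x,p),\qquad x\in\bar\Omega,\quad p\in\p\Omega.
\label{Lip}
\end{equation}

Suppose that for a sequence of solutions the maxima
$N_j=\max|DH_j|=|DH_j(x_j)|$ tend to infinity. Passing to a subsequence, we
may assume that $x_j$ converges. In a chart put $\hat H_j(y)=H_j(x_j+y/N_j)$.
These functions have bounded gradients, so they solve uniformly elliptic
equations with bounded right-hand sides. The local $W^{2,q}$ estimates with
$q>3$ \cite[Theorems 9.11, 9.13]{GT} bound them in $W^{2,q}$ and in
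$C^{1,1-3/q}$ on bounded sets, up to the rescaled boundary.

If $N_j\operatorname{dist}(x_j,\p\Omega)$ is bounded along a subsequence, then
by (\ref{Lip}) the oscillation of $\hat H_j$ on bounded sets tends to zero.
This is incompatible with the $C^{1,1-3/q}$ bound and $|D\hat H_j(0)|=1$.

Otherwise a subsequence converges in $C^1_{\mathrm{loc}}(\mathbb R^3)$ to a
nonconstant function $\hat H$. After a linear change of variables, $\hat H$ and
$\hat H^{-1}$ are bounded subharmonic matrix functions. The means of $\hat H$
over balls increase with the radius to a limit $H_\infty$. By boundedness this
limit does not depend on the centre, so $\hat H\le H_\infty$ everywhere. Then
the means of $|H_\infty-\hat H|\le\tr(H_\infty-\hat H)$ tend to zero, and the
means of $\hat H^{-1}$ tend to $H_\infty^{-1}$. Subharmonicity gives
$\hat H^{-1}\le H_\infty^{-1}$, that is, $\hat H\ge H_\infty$. Thus $\hat H$ is
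constant, a contradiction.

So $|DH|\le C$. The $W^{2,q}$ and Schauder estimates bound all higher
derivatives, and the set of admissible $s$ is closed. Finally, the trace of the
equation $H^{-1}\cE(H)=0$ is $Q\ln\det H=0$. Combining this with Propositions
\ref{main} and \ref{cyl}, we arrive at the global form of the main statement
of \cite{B20}.

\begin{prop}\label{monopole}
Let $\Omega$ be a smooth bounded domain in $\mathbb C\times\mathbb R$ with
pseudoconvex tube, or the product of an interval and a compact Riemann surface
of positive genus. For arbitrary smooth boundary values of $\mu$, $\varphi$ and
of the positive definite Hermitian matrix $H$, the system consisting of
(\ref{system}) and $\cE(H)=0$ has a solution that is smooth on $\bar\Omega$.
For each background $(\mu,\varphi)$ the matrix $H$ is unique. Formulae
(\ref{gomega}) and (\ref{ansatz}) give a Euclidean Einstein-Weyl geometry on
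$\bar\Omega$ and a $U(n)$ solution of the Bogomolny equations (\ref{Bgm}) on
it. If $\det H=1$ on $\p\Omega$, the gauge group reduces to $SU(n)$.
\end{prop}

\begin{thebibliography}{99}

\bibitem{B10} L.V. Bogdanov, Non-Hamiltonian generalizations of the
dispersionless 2DTL hierarchy, J. Phys. A 43 (2010) 434008; arXiv:1003.0287.

\bibitem{B20} L.V. Bogdanov, Dispersionless integrable systems and the
Bogomolny equations on an Einstein-Weyl geometry background, Theor. Math. Phys.
205 (2020) 1279--1290; arXiv:2005.09906.

\bibitem{DFK} M. Dunajski, E.V. Ferapontov and B. Kruglikov, On the
Einstein-Weyl and conformal self-duality equations, J. Math. Phys. 56 (2015)
083501.

\bibitem{Hitchin} N.J. Hitchin, Complex manifolds and Einstein's equations,
Lecture Notes in Math. 970, Springer, 1982, 73--99.

\bibitem{CP} D.M.J. Calderbank and H. Pedersen, Selfdual spaces with complex
structures, Einstein-Weyl geometry and geodesics, Ann. Inst. Fourier 50 (2000)
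921--963.

\bibitem{LL1} M. Li and H. Liu, Poincar\'e-Einstein 4-manifolds with
conformally K\"ahler geometry, arXiv:2510.04928.

\bibitem{LL2} M. Li and H. Liu, Poincar\'e-Einstein 4-manifolds with cusps,
arXiv:2605.25462.

\bibitem{CL} S.-Y.A. Chang and H. Liu, Boundary value problems for the
$SU(\infty)$-Toda equation via the Onofri inequality, arXiv:2609.37282.

\bibitem{ST} Z. Slodkowski and G. Tomassini, Weak solutions for the Levi
equation and envelope of holomorphy, J. Funct. Anal. 101 (1991) 392--407.

\bibitem{CLM} G. Citti, E. Lanconelli and A. Montanari, Smoothness of
Lipschitz-continuous graphs with nonvanishing Levi curvature, Acta Math. 188
(2002) 87--128.

\bibitem{JS} H. Jenkins and J. Serrin, The Dirichlet problem for the minimal
surface equation in higher dimensions, J. Reine Angew. Math. 229 (1968)
170--187.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, Elliptic Partial Differential
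Equations of Second Order, Classics in Mathematics, Springer, 2001.

\bibitem{Don} S.K. Donaldson, Boundary value problems for Yang-Mills fields,
J. Geom. Phys. 8 (1992) 89--122.

\bibitem{Zhang} X. Zhang, Hermitian-Einstein metrics on holomorphic vector
bundles over Hermitian manifolds, J. Geom. Phys. 53 (2005) 315--335.

\bibitem{Norbury} P. Norbury, Magnetic monopoles on manifolds with boundary,
arXiv:0804.3649.

\bibitem{BH} I. Biswas and J. Hurtubise, Monopoles on Sasakian three-folds,
arXiv:1412.4050.

\bibitem{Morrey} C.B. Morrey, On the analyticity of the solutions of analytic
non-linear elliptic systems of partial differential equations. I, Amer. J.
Math. 80 (1958) 198--218.

\bibitem{FK} E.V. Ferapontov and B. Kruglikov, Dispersionless integrable
systems in 3D and Einstein-Weyl geometry, J. Differential Geom. 97 (2014)
215--254.

\bibitem{Yang} C.N. Yang, Condition of self-duality for $SU(2)$ gauge fields on
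Euclidean four-dimensional space, Phys. Rev. Lett. 38 (1977) 1377--1379.

\bibitem{Forster} O. Forster, Lectures on Riemann Surfaces, Springer, 1981.

\end{thebibliography}
\end{document}
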